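# SPIN FIELDS ON A TORUS: THE LAKSHMANAN EQUIVALENCE, THE CAUCHY PROBLEM, AND WAVE BREAKING IN 2+1 DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lakshmanan equivalence between the M-I spin equation and the Zakharov equation is extended to general doubly periodic fields, and the Cauchy problem is studied for data of any size. The characteristic speeds are the critical points of the Floquet discriminant. If they are real and simple, as always happens in the defocusing case, the problem is locally well posed. If one of them is not real, generic data have no solution. An open dense set of defocusing data, and of small focusing data, breaks in finite time with bounded amplitude.

## I. INTRODUCTION

A moving frame turns the isotropic Landau–Lifshitz equation into the nonlinear Schrödinger equation (NLSE) [1], and the two equations are also gauge equivalent [2]. Myrzakulov [3] called the first relation the L-equivalence and carried it to 2+1 dimensions. His central example is the M-I equation

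$$\vec S_t=(\vec S\wedge\vec S_y+u\vec S)_x,\qquad u_x=-\vec S\cdot(\vec S_x\wedge\vec S_y),\tag{1}$$

whose counterpart is the Zakharov equation

$$iq_t=q_{xy}+Vq,\qquad V_x=2E(|q|^2)_y .\tag{2}$$

Here $E=1$ for spins on the sphere (focusing) and $E=-1$ for spins on the hyperboloid (defocusing). The spectral parameter obeys $\lambda_t=\lambda\lambda_y$.

The equivalence in [3] is a local identity. Related and later work gives gauge transformations, Hamiltonian structures and many explicit solutions [4–7], but does not treat general initial data. The difficulty is that the nonlinearity in (2) loses a $y$-derivative. For the Ishimori equation, whose constraint is elliptic, there is a small-data theory [8]. It was also pointed out in [6] that the known "breaking solitons" of (2) are singular solitons rather than breaking waves.

We work with $x,y\in\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\langle f\rangle$ be the mean in $x$, let $\partial_x^{-1}f$ be the zero-mean primitive of $f-\langle f\rangle$, and put $\rho=\langle|q|^2\rangle$. A periodic $V$ in (2) exists only if $\rho_y=0$. To admit all periodic data we use the usual zero-mean form

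$$iq_t=q_{xy}+Vq,\qquad V=2E\,\partial_x^{-1}(|q|^2)_y .\tag{3}$$

This is also the formal limit, as $\epsilon\to0$, of the periodic Davey–Stewartson II equation, where $V=2E\,\partial_x\partial_y(\partial_x^2+\epsilon^2\partial_y^2)^{-1}|q|^2$.

Write the spin as $S=g^{-1}\sigma_3g$, with $g\in SU(2)$ for $E=1$ and $g\in SU(1,1)$ for $E=-1$. We will show that the spin counterpart of (3) is

$$S_t=\frac1{2i}[S,S_{xy}]+uS_x-wS_y,\tag{4a}$$

$$u_x+w_y=-\frac1{4i}\operatorname{tr}(S[S_x,S_y]),\qquad w_x=0,\qquad \langle u\rangle_y=0 .\tag{4b}$$

For $w=0$ this is (1). Periodic $u,w$ exist exactly when the topological charge vanishes, which is automatic for $E=-1$. They are unique up to functions of $t$, and these only translate the solution.

The results are the following.

* Equations (3) and (4) are L-equivalent on the whole torus (Theorem 2).
* Equation (3) is locally well posed in $H^s(\mathbb T^2)$, for integers $s\ge4$, whenever the critical points of the Floquet discriminant are real and simple. This covers all data if $E=-1$ (Theorem 3).
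* If some critical point is not real, generic data have no solution (Theorem 4).
* Finite-time breaking with bounded amplitude occurs for an open dense set of data if $E=-1$, and of small data if $E=1$ (Theorem 5).

Two observations drive the proofs. The discriminant satisfies a Vlasov equation (Theorem 1), and its critical points are the eigenvalues of the periodic recursion operator (Lemma 2).

Several ideas are borrowed. The link between recursion operators and squared eigenfunctions is from [9], and critical values of the discriminant were used as NLSE invariants in [10]. Critical values as Riemann invariants are familiar from the Benney equations [11]. The Riccati argument for breaking is due to Lax, and was applied to finite reductions of the Benney chain by Bialy [12].

Sec. II collects facts about the discriminant. Sec. III gives the Lax representation and Sec. IV the L-equivalence. The recursion operator is studied in Sec. V, the Cauchy problem in Sec. VI, and breaking in Sec. VII.

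## II. THE FLOQUET DISCRIMINANT

### IIa. Basic facts

Let $\phi\in H^1(\mathbb T)$. Later $\phi$ will be a *slice* $q(\cdot,y,t)$. Consider

$$\Phi_x=U\Phi,\quad\Phi(0)=I,\qquad U=\frac{i\lambda}2\sigma_3+Q,\quad Q=\begin{pmatrix}0&\phi\\-E\bar\phi&0\end{pmatrix}.\tag{5}$$

The monodromy $M(x)=\Phi(x+2\pi)\Phi(x)^{-1}$ is a periodic solution of

$$Y_x=[U,Y].\tag{6}$$

The discriminant $\Delta=\frac12\operatorname{tr}M$ is entire in $\lambda$, real for real $\lambda$, and real analytic in $\phi\in L^2$. A prime on $\Delta$ denotes $\partial_\lambda$. Variation of constants gives

$$\delta M(0)=M(0)\int_0^{2\pi}\Phi^{-1}\delta U\,\Phi\,dx,\tag{7a}$$

$$\delta\Delta=\frac12\int_0^{2\pi}\operatorname{tr}(M\delta U)\,dx,\qquad \Delta'=\frac i4\int_0^{2\pi}\operatorname{tr}(M\sigma_3)\,dx.\tag{7b}$$

Uniformly on bounded subsets of $H^1$ one has $\Delta=\cos\pi\lambda+O(|\lambda|^{-1}e^{\pi|\operatorname{Im}\lambda|})$ [13]. By Rouché's theorem, for large $N$ the function $\Delta'$ has $2N+1$ zeros in $|\lambda|<N+\frac12$. Its other zeros are real and simple, and satisfy

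$$\mu_j=j+O(1/j),\qquad |j|>N.\tag{8}$$

We will often use one remark.

$(*)$ *A traceless diagonal solution of (6) with $\int_0^{2\pi}Y_{11}dx=0$ is zero.* Indeed, (6) makes $Y_{11}$ constant.

**Lemma 1.** *(a) The matrices $M(0)^{-1}\delta M(0)$, obtained by varying $\phi$ and by real variations of $\lambda$, span $sl(2,\mathbb C)$ over $\mathbb C$. For real $\lambda$, the map $(\phi,\lambda)\mapsto M(0)$ is a submersion into $SU(2)$ or $SU(1,1)$.*

*(b) If $M=\pm I$ at $\lambda=\mu$, then $\Delta'(\mu)=0$. If $\Delta'(\mu)=0$ and $M\ne\pm I$, then $\phi\mapsto\Delta(\mu)$ has nonzero differential. If in addition $\mu$ is real, then $\Delta(\mu)^2\ne1$.*

*Proof.* (a) Let a traceless $Y_0$ be trace-orthogonal to all these matrices. By (7a), $Y=\Phi Y_0\Phi^{-1}$ satisfies the hypotheses of $(*)$, so $Y_0=0$. For real $\lambda$ the real span lies in the real Lie algebra, and therefore fills it.

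(b) The first claim follows from (7b). In the second case, $Y=M-\Delta I$ is a nonzero traceless solution of (6) with $\langle Y_{11}\rangle=0$. By $(*)$ it is not diagonal, so the differential in (7b) is nonzero.

If $\mu$ were real and $\Delta^2=1$, then $Y$ would be a nonzero nilpotent element of the real Lie algebra. There is none in $su(2)$. In $su(1,1)$ the entry $Y_{11}$ would be imaginary and nowhere zero, which contradicts $\langle Y_{11}\rangle=0$. ∎

### IIb. Admissible potentials

Call $\phi$ *admissible* if all zeros of $\Delta'$ are real and simple. By (8), these potentials form an open set $\mathcal U\subset H^1(\mathbb T)$. On $\mathcal U$ we label the zeros $\mu_j$ in increasing order, in agreement with (8), and put

$$r_j=\Delta(\mu_j).$$

Both $\mu_j$ and $r_j$ are real analytic in $\phi$.

**Examples**

1) For $E=-1$ every potential is admissible. This is a standard property of the self-adjoint problem [13].

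2) For $E=1$, a potential is admissible if $\int_0^{2\pi}|\phi|dx<\pi/2$. To see this, take $\lambda$ real. Then $\partial_x\arcsin|\Phi_{21}|\le|\phi|$, so $|M_{11}(0)|\ge\cos\int|\phi|>0$. The same holds for $\tau\phi$, $0\le\tau\le1$.

Since $e^{-i\pi\lambda}M_{11}\to1$ as $\lambda\to\pm\infty$, this homotopy gives a continuous branch $\arg M_{11}=\pi\lambda+o(1)$ at both ends. Hence, for large $N$, $\Delta=\operatorname{Re}M_{11}$ has at least $2N+2$ real zeros in $|\lambda|<N+\frac34$. Rolle's theorem gives $2N+1$ distinct real zeros of $\Delta'$ there, which exhausts the count.

3) For $E=1$ and constant $\phi$, one has $\Delta=\cos\pi\sqrt{\lambda^2+4|\phi|^2}$. This potential is admissible for $|\phi|<\frac12$, and $\Delta'$ has nonreal zeros for $|\phi|>\frac12$.

## III. THE LAX REPRESENTATION AND THE NON-ISOSPECTRAL PROBLEM

For any $q$ and any real $V$, take $U$ from (5) with $\phi=q$, and put

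$$B=\begin{pmatrix}-iV/2&-iq_y\\-iE\bar q_y&iV/2\end{pmatrix}.\tag{9}$$

For any scalar $F$, direct multiplication gives

$$U_t-\lambda U_y+FU_\lambda-B_x+[U,B]=\frac i2\big(F+V_x-2E(|q|^2)_y\big)\sigma_3+\begin{pmatrix}0&e\\-E\bar e&0\end{pmatrix},\tag{10}$$

where $e=q_t+iq_{xy}+iVq$. Thus (3) makes (10) vanish with $F=2E\rho_y$.

**Theorem 1.** *Let $q$ be a solution of (3), continuous in $t$ with values in $H^4(\mathbb T^2)$. The discriminant of its slices satisfies*

$$\Delta_t-\lambda\Delta_y+2E\rho_y\Delta'=0.\tag{11}$$

*Let $\mu(y,t)$ be a simple zero of $\Delta'$ and let $r=\Delta(\mu)$. Denote $\partial_t-\mu\partial_y$ by a dot. Then*

$$\dot r=0,\qquad \dot\mu=2E\rho_y-\frac{r_y}{\Delta''(\mu)}.\tag{12}$$

*If $\mu$ is real, then $\xi=|\Delta''(\mu)|^{1/2}r_y$ satisfies*

$$\dot\xi=-\frac{\Delta'''(\mu)}{2|\Delta''(\mu)|^{5/2}}\,\xi^2 .\tag{13}$$

*Proof.* The slices of $q,q_y,q_{yy},q_t$ are continuous in $(y,t)$ with values in $H^1(\mathbb T)$. This justifies the differentiations below.

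The derivation $\mathcal D=\partial_t-\lambda\partial_y+2E\rho_y\partial_\lambda$ commutes with $\partial_x$. By (10), the matrix $X=\mathcal D\Phi-B\Phi+\Phi\,B|_{x=0}$ solves $X_x=UX$ and vanishes at $x=0$. So it vanishes at $x=2\pi$, which means $\mathcal DM(0)=[B|_{x=0},M(0)]$. The trace gives (11), and setting $\lambda=\mu$ gives $\dot r=0$.

At $\lambda=\mu$ we have $\Delta_y=r_y$, $\Delta'_y=-\mu_y\Delta''$ and $\Delta'_t=-\mu_t\Delta''$. The first $\lambda$-derivative of (11) therefore gives the formula for $\dot\mu$. The second gives, for $\kappa=\Delta''(\mu)$,

$$\dot\kappa=-2\mu_y\kappa-\Delta'''(\mu)\,r_y/\kappa .$$

Differentiating $r_t=\mu r_y$ in $y$ gives $(r_y)^{\cdot}=\mu_yr_y$. These two relations imply (13). ∎

The law $\lambda_t=\lambda\lambda_y$ of [3] is thus replaced, on level sets of $\Delta$, by $\lambda_t=\lambda\lambda_y+2E\rho_y$.

Equation (11) is the Vlasov form of the Benney equations [11]. Indeed, write $\Delta=\cos\pi p$ with the formal series $p=\lambda+\sum_{n\ge0}A_n\lambda^{-n-1}$, where $A_0=2E\rho$. Then (11) becomes $A_{n,t}=A_{n+1,y}+nA_{n-1}A_{0,y}$.

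If all slices are admissible, each $r_j$ is carried along by a flow on the circle. Hence

$$\max_y r_j\quad\text{and}\quad\min_y r_j\quad(j\in\mathbb Z)\quad\text{are integrals of motion.}\tag{14}$$

## IV. THE LAKSHMANAN EQUIVALENCE ON THE TORUS

A smooth spin field of zero charge has a smooth periodic frame $g$, because the circle bundle of its frames is trivial. With $(\partial_1,\partial_2,\partial_3)=(\partial_x,\partial_y,\partial_t)$, write

$$\partial_kg=\begin{pmatrix}ia_k/2&\psi_k\\-E\bar\psi_k&-ia_k/2\end{pmatrix}g,\qquad\nabla_k=\partial_k-ia_k .$$

The compatibility conditions are

$$\nabla_k\psi_l=\nabla_l\psi_k,\qquad \partial_la_k-\partial_ka_l=4E\operatorname{Im}(\psi_k\bar\psi_l).\tag{15}$$

The $(1,2)$ entries of $g(\partial_kS)g^{-1}$ and $gS_{xy}g^{-1}$ are $2\psi_k$ and $2\nabla_2\psi_1$. Also,

$$\frac1{4i}\operatorname{tr}(S[S_x,S_y])=\partial_ya_1-\partial_xa_2 .$$

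Call a frame *adapted* if $\partial_xa_1=0$ and $\partial_y\langle a_2\rangle=0$. The change $g\to e^{i\chi\sigma_3/2}g$ adds $\partial_k\chi$ to $a_k$. So the periodic function $\chi=-\partial_x^{-1}a_1-\partial_y^{-1}\langle a_2\rangle$ makes any frame adapted.

For an adapted frame put $\nu=a_1$, and call $q=\psi_1$ its *potential*. Then $u=a_2$ and $w=-\nu$ solve (4b). With this choice (4a) reads $\psi_3=-iq_y+\nu\psi_2$. Equivalently,

$$g_x=U(\nu)g,\qquad g_t-\nu g_y=Bg,\tag{16}$$

where $B$ is the matrix (9) with $V=\nu a_2-a_3$.

We need one consequence of (16). Writing $\psi_3=-i\nabla_1\psi_2+a_2\psi_1+\nu\psi_2$, we obtain from (15)

$$\partial_ta_2-\partial_ya_3=2E(|\psi_2|^2)_x+a_2(\partial_xa_2-\nu_y).$$

The mean of this identity in $x$ is

$$\langle a_2\rangle_t-\nu\langle a_2\rangle_y+\langle V\rangle_y=0.\tag{17}$$

**Theorem 2.** *Let $S_0$ be a smooth spin field of zero charge, with adapted frame $g_0$ and potential $q_0$.*

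*(a) After a time-dependent translation, every smooth solution of (4) starting at $S_0$ has an adapted frame starting at $g_0$, with $u=a_2$ and $w=-a_1$, whose potential solves (3).*

*(b) Every smooth solution of (3) that starts at $q_0$ and has admissible slices arises in this way, on its whole interval of existence. The spin solution is unique up to these translations.*

*Proof.* (a) Extend $g_0$ to a frame for all times, and adapt it as above. The pairs $(u,w)$ and $(a_2,-a_1)$ differ by functions of $t$, which a translation removes. So (16) holds.

The compatibility condition of (16) is the vanishing of (10) with $\lambda=\nu$ and $F=\nu_t-\nu\nu_y$. Since $F$ does not depend on $x$, this gives

$$iq_t=q_{xy}+Vq,\qquad V-\langle V\rangle=2E\partial_x^{-1}(|q|^2)_y .$$

By (17), $\langle V\rangle_y=-\langle a_2\rangle_t$ does not depend on $y$. By periodicity it is zero. A final change of frame with $\chi=\int_0^t\langle V\rangle dt$ removes $\langle V\rangle$.

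(b) The matrix $g_0$ is a periodic solution of $g_x=U(a_1)g$, so $M=I$ at $\lambda=a_1$. By Lemma 1(b) and continuity, $a_1=\mu_j(y,0)$ for one fixed $j$, and $r_j(y,0)=1$. By (12), $r_j=1$ for all times, and $\nu=\mu_j$ satisfies $\nu_t-\nu\nu_y=2E\rho_y$.

Solve $g_t-\nu g_y=Bg$, $g(0)=g_0$, along characteristics. The solution is smooth, periodic and group-valued. By (10), $g_x-U(\nu)g$ solves the same linear equation with zero data, so it vanishes. Thus (16) holds.

By (17), $\langle a_2\rangle$ remains constant. So the frame is adapted and $S=g^{-1}\sigma_3g$ solves (4). Conversely, any frame as in (a) must have $a_1=\mu_j$ and must satisfy (16). This proves uniqueness. ∎

## V. ON THE RECURSION OPERATOR

Equation (3) can be written as $q_t=\mathcal R(q)q_y$, where

$$\mathcal R(\phi)=\mathcal R_0+\mathcal K(\phi),\qquad \mathcal R_0v=-iv_x,\qquad \mathcal K(\phi)v=-4iE\,\phi\,\partial_x^{-1}\operatorname{Re}(\bar\phi v).\tag{18}$$

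These operators act on $L^2(\mathbb T)$, regarded as a real Hilbert space with $(v,z)=\operatorname{Re}\int\bar vz\,dx$. For spectral questions we complexify, replacing $(v,\bar v)$ by independent components $(v_1,v_2)$.

### Va. The spectrum

The operator $\mathcal R_0$ has the eigenvalues $j\in\mathbb Z$, with orthogonal projections $\pi_j$ of rank two. Put $\Lambda=1+|\mathcal R_0|$. Multiplication by $\phi$ is bounded on $H^{\pm1}$, so

$$\|\mathcal K\|_*:=\|\Lambda\mathcal K\|+\|\mathcal K\Lambda\|\le C\|\phi\|^2_{H^1}.$$

For $\operatorname{dist}(z,\mathbb Z)\ge\frac12$ it follows that

$$\|\mathcal K(z-\mathcal R_0)^{-1}\|\le C\|\mathcal K\|_*/|z| .\tag{19}$$

For large $N$, the Neumann series for $(z-\mathcal R)^{-1}$ therefore converges on the circles $|z|=N+\frac12$ and $|z-j|=\frac12$, $|j|>N$. Deforming $\mathcal K$ to zero shows that the corresponding Riesz projections have ranks $2(2N+1)$ and $2$.

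**Lemma 2.** *The spectrum of $\mathcal R(\phi)$ is the zero set of $\Delta'$. If $\phi$ is admissible, the Riesz projection $P_j$ at $\mu_j$ has rank two and $\mathcal RP_j=\mu_jP_j$. Moreover, $\sum_{|j|\le n}P_j\to I$ strongly.*

*Proof.* The resolvent is compact, so the spectrum consists of eigenvalues. Put

$$Y=\begin{pmatrix}\eta&v_1\\Ev_2&-\eta\end{pmatrix},\qquad\eta=E\partial_x^{-1}(\bar\phi v_1+\phi v_2).$$

Then $\mathcal Rv=\lambda v$ is equivalent to the periodic problem

$$Y_x=[U,Y]+c\,\sigma_3,\qquad \langle Y_{11}\rangle=0,\qquad c=\text{const}.\tag{20}$$

Let $Y\neq0$ solve (20). Integrating $(\operatorname{tr}MY)_x=c\operatorname{tr}(M\sigma_3)$ gives $c\Delta'=0$. If $c=0$, then $Y$ commutes with $M$, so either $M=\pm I$ or $Y$ is a constant multiple of $M-\Delta I$. In every case $\Delta'=0$, by (7b).

Conversely, let $\Delta'=0$. If $M\ne\pm I$, take $Y=M-\Delta I$. If $M=\pm I$, the traceless solutions of (6) form a three-dimensional space of periodic functions, and we choose $Y\neq0$ in it with $\langle Y_{11}\rangle=0$. By $(*)$, the off-diagonal part of $Y$ gives an eigenvector.

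Since $\partial_x^{-1}$ is skew, the form $\omega(v,z)=\operatorname{Im}\int\bar vz\,dx$ satisfies $\omega(\mathcal Rv,z)=\omega(v,\mathcal Rz)$. The Riesz projections inherit this symmetry. So $\omega$ is nondegenerate on their ranges, and their ranks are even.

For admissible $\phi$ there are $2N+1$ distinct eigenvalues in $|z|<N+\frac12$. Hence every rank is two. Finally, $\omega(\mathcal Rv,v)=0$ for all $v$. On a two-dimensional symplectic space this forces $\mathcal R$ to be scalar.

By (19), the resolvents of $\mathcal R$ and $\mathcal R_0$ differ on $|z|=n+\frac12$ by at most $C/(n\operatorname{dist}(z,\mathbb Z))$. Integration gives $\|\sum_{|j|\le n}(P_j-\pi_j)\|=O(n^{-1}\log n)$, which proves the last claim. ∎

### Vb. The symmetrizer

**Lemma 3.** *Near any compact set $\mathcal C\subset\mathcal U$ there are bounded symmetric operators $G(\phi)$ and $\mathcal A(\phi)$, smooth in $\phi\in H^1$ in the operator norm, such that*

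$$G\ge c>0,\qquad G\mathcal R=\mathcal R_0+\mathcal A\quad\text{on }H^1(\mathbb T).\tag{21}$$

*Proof.* Fix one large $N$ for a ball containing $\mathcal C$. For a bounded operator $X$ on the complexified space, put

$$\Gamma X=\frac i{2\pi}\int_0^{2\pi}(\pi-\tau)\,e^{-i\tau\mathcal R_0}Xe^{i\tau\mathcal R_0}d\tau .$$

Then $\|\Gamma X\|\le\frac\pi2\|X\|$. Its blocks are $\pi_j(\Gamma X)\pi_k=\pi_jX\pi_k/(j-k)$ for $j\neq k$, and zero for $j=k$.

Integrate the Neumann series over $|z-j|=\frac12$. For $|j|>N$ this gives

$$\|P_j-\pi_j\|\le C/|j|<1,\qquad \pi_jP_j=\pi_j+\pi_j\Gamma\mathcal K+\pi_jX_j,\qquad\|X_j\|\le Cj^{-2}.$$

With all sums taken over $|j|>N$, define

$$\Pi=\sum\pi_j,\qquad W=\sum\pi_jP_j=\Pi+Z,\qquad D=\sum\mu_j\pi_j .$$

Then

$$\Lambda Z=\Pi\,\Gamma(\Lambda\mathcal K)+\sum(1+|j|)\pi_jX_j .$$

The terms of the last series have orthogonal ranges and square-summable norms. So $\Lambda Z$ is bounded, and $Z$ is compact. Lemma 2 gives $W\mathcal R=DW$.

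Now set

$$G=W^*W+\sum_{|j|\le N}P_j^*P_j .$$

Then

$$G\mathcal R=D+DZ+(DZ)^*+Z^*DZ+\sum_{|j|\le N}\mu_jP_j^*P_j .\tag{22}$$

This operator is symmetric, and it differs from $\mathcal R_0$ by a bounded operator.

The operator $G$ is nonnegative and $G-I$ is compact. So $G\ge c>0$ provided $G$ is injective. Let $Gv=0$. Then $P_jv=0$ for $|j|\le N$, and $\pi_jP_jv=0$ for $|j|>N$. In the latter case $P_jv=(P_j-\pi_j)P_jv$, so again $P_jv=0$. Lemma 2 gives $v=0$.

To prove smoothness, let $\mathcal K$ vary in a small complex ball for the norm $\|\cdot\|_*$. Keep the contours fixed, and replace $\mu_j$ by $\frac12\operatorname{tr}(\mathcal RP_j)$. The bounds above remain uniform. Hence $P_j$, $\Lambda Z$ and $D-\mathcal R_0\Pi$ are bounded holomorphic functions of $\mathcal K$.

Since $\mathcal K(\phi)$ is a continuous quadratic function of $\phi$, the operators $G$ and $\mathcal A$ are smooth. They preserve the real space, because $\pi_j$ and $P_j$ do. Compactness of $\mathcal C$ makes $c$ uniform. ∎

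## VI. ON THE CAUCHY PROBLEM

From now on, $s\ge4$ is an integer.

### VIa. Real characteristic speeds

**Theorem 3.** *Let all slices of $q_0\in H^s(\mathbb T^2)$ lie in a compact set $\mathcal C\subset\mathcal U$. Then (3) has a unique solution $q\in C([-T,T];H^s)$ with $q(0)=q_0$. The time $T>0$ depends only on $\mathcal C$ and on a bound for $\|q_0\|_{H^4}$. The solution depends continuously on $q_0$ in $H^s$, and it is smooth if $q_0$ is smooth.*

*Proof.* Choose $d>0$ so small that the $3d$-neighbourhood of $\mathcal C$ lies in $\mathcal U$, and that $G$, $G^{-1}$, $\mathcal A$ and their first two derivatives are bounded there.

*Energy estimates.* For $0\le\epsilon\le1$, consider

$$q_t=\mathcal R(q)q_y+\epsilon q_{yy}.\tag{23}$$

Suppose that the slices of $q$ lie in this neighbourhood, and that $v_t=\mathcal R(q)v_y+\epsilon v_{yy}+f$. By (21) and integration by parts in $y$,

$$\frac d{dt}\int(Gv,v)\,dy=\int\Big[\big((G_t-\mathcal A_y+\epsilon G_{yy})v,v\big)-2\epsilon(Gv_y,v_y)+2(Gf,v)\Big]dy .\tag{24}$$

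The slices of $q_t,q_y,q_{yy}$ are bounded in $H^1(\mathbb T)$ in terms of $\|q\|_{H^4}$. So the right side is at most $C(\|q\|_{H^4})(\|v\|^2_{L^2}+\|f\|_{L^2}\|v\|_{L^2})$.

Take $v=\partial^\alpha q$ with $|\alpha|\le k$. Then $f=\partial^\alpha(\mathcal K(q)q_y)-\mathcal K(q)\partial^\alpha q_y$ is a sum of cubic terms. Each has at most $k+1$ derivatives in total, and at most $k$ on any factor. The operator $\partial_x^{-1}$ is bounded on every $L^p(\mathbb T^2)$. The Gagliardo–Nirenberg inequalities therefore give

$$\|f\|_{L^2}\le C_k\|q\|^2_{W^{1,\infty}}\|q\|_{H^k}.\tag{25}$$

Hence, as long as $\|q\|_{H^4}\le L$ and the slices stay in the neighbourhood,

$$\|q(t)\|_{H^k}\le C_0\,e^{C(k,L)t}\|q_0\|_{H^k},\tag{26}$$

where $C_0$ depends only on the bounds for $G$ and $G^{-1}$.

If $\tilde q$ is any other $H^4$ solution with $\epsilon=0$, take $v=q-\tilde q$ and $f=(\mathcal K(q)-\mathcal K(\tilde q))\tilde q_y$. Then (24) gives

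$$\|q(t)-\tilde q(t)\|_{L^2}\le Ce^{Ct}\|q_0-\tilde q_0\|_{L^2}.\tag{27}$$

This proves uniqueness.

*Smooth data.* Let $\epsilon>0$. The linear semigroup of (23) gains one $y$-derivative, with norm $O(1+(\epsilon t)^{-1/2})$. By (25), the nonlinearity loses only one $y$-derivative, with a bound linear in the highest norm. Duhamel's formula thus gives a local solution, which is smooth as long as it is bounded in $H^4$.

Let the initial slices be within $2d$ of $\mathcal C$. Estimate (26) with $k=4$, together with the bound on the slices of $q_t$, keeps both hypotheses of (26) valid for a time $T$ independent of $\epsilon$. All Sobolev norms are then uniformly bounded. Compactness gives a smooth solution as $\epsilon\to0$. Negative times follow from the symmetry $(y,t)\to(-y,-t)$.

*Data in $H^s$.* We use frequency envelopes, as in [14]. For large $n$, let $q^n$ be the solution whose datum is $q_0$ truncated at frequency $2^n$. Let $b_m$ be the $H^s$ norm of the $m$-th dyadic block of $q_0$, and put $c_n=\sum_m2^{-|n-m|/2}b_m$. Then $c\in\ell^2$, and (26), (27) give

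$$\|q^{n+1}-q^n\|_{L^2}\le C2^{-ns}c_n,\qquad\|q^n\|_{H^{s+1}}\le C2^nc_n .$$

Summing dyadic blocks shows that $q^n$ converges in $C([-T,T];H^s)$ to a solution $q$, with

$$\|q-q^n\|^2_{H^s}\le C\sum_{m\ge n}c_m^2 .$$

These tails are uniformly small along any convergent sequence of data. For fixed $n$, the solution $q^n$ depends continuously on $q_0$, by interpolation between (26) and (27). This proves continuous dependence. ∎

By Theorem 2, the spin equation (4) is therefore locally solvable for every smooth map from the torus to the hyperboloid. On the sphere it is locally solvable for every smooth map of zero charge with admissible slices. By Example 2, it suffices that all the closed curves $x\mapsto S_0(x,y)$ be shorter than $\pi$. In both cases the solution is unique up to translations.

### VIb. Nonreal characteristic speeds

The next result uses the principle that an elliptic mode forces extra regularity of the data; compare [15].

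**Theorem 4.** *Let $E=1$. Let $\mathcal E\subset H^s(\mathbb T^2)$ be the open set of data for which $\Delta'$ has a nonreal zero on some slice. Outside a meagre subset of $\mathcal E$, equation (3) has no solution in $C((-T,T);H^s)$ for any $T>0$.*

*Proof.* *Step 1: a nondegenerate zero.* Let the slice $\phi=q_0(\cdot,y_0)$ have a nonreal zero, and fix a large $N$. For the potential $\tau\phi$, $0\le\tau\le2$, form the monic polynomial whose roots are the zeros of $\Delta'$ in $|\lambda|<N+\frac12$. Its algebraic discriminant is analytic in $\tau$ and nonzero at $\tau=0$. So, after replacing $q_0$ by $\tau q_0$ with $\tau$ close to 1, we have a simple nonreal zero $\mu$.

Now $\mu$ and $r=\Delta(\mu)$ are analytic in an $L^2$-neighbourhood of $\phi$. Suppose that $dr$ vanished on an open set. By Lemma 1(b), $M(\mu)=\pm I$ there. Differentiating, every variation of $M(0)$ would be a complex multiple of $\partial_\lambda M(0)$, contrary to Lemma 1(a). So a further small perturbation gives $dr(\psi)\ne0$ for some smooth $\psi(x)$.

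It follows that a dense open subset of $\mathcal E$ is covered by countably many open sets $\mathcal O$ with the following property. For $q_0\in\mathcal O$ and $y$ in a fixed interval, the slice has a simple nonreal zero $\mu$ as above, and $dr(\psi)\neq0$. Fix one such $\mathcal O$, and a real cutoff $\chi(y)\not\equiv0$ supported in that interval.

*Step 2: extra regularity.* Suppose that $q_0\in\mathcal O$ has a solution. Near $\operatorname{supp}\chi\times\{0\}$, the functions $\mu,r$ are of class $C^1$, and they are continuous in $t$ with values in $H^s_y$.

By (12), $f=\partial_y^s(\chi r)$ satisfies $f\in L^2$ and $f_t-\mu f_y\in L^2$. Since $\operatorname{Im}\mu\ne0$, the operator $\partial_t-\mu\partial_y$ is elliptic, with a $C^1$ coefficient. Hence $f\in H^1_{\rm loc}$. Taking the trace at $t=0$ gives $\chi r(\cdot,0)\in H^{s+1/2}$.

*Step 3: this regularity is exceptional.* The set of $q_0\in\mathcal O$ with $\|\chi r\|_{H^{s+1/2}}\le n$ is closed in $\mathcal O$. Suppose it has an interior point. Then it contains a smooth $q_0$, and also $q_0+\epsilon_k\psi(x)\cos ky$ for all large $k$, where $\epsilon_k=k^{-s-1/4}$.

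The two corresponding functions $\chi r$ differ by

$$\epsilon_k\,\chi\,dr(\psi)\cos ky+O(\epsilon_k^2).$$

The pairing of this difference with $\chi\,\overline{dr(\psi)}\cos ky$ has modulus at least $c\,\epsilon_k$. The $H^{s+1/2}$ bound makes the same pairing $O(k^{-s-1/2})$, a contradiction. So all these sets are nowhere dense, and the theorem follows. ∎

## VII. ON THE BREAKING OF SOLUTIONS

### VIIa. High critical points

Write $\hat\phi_j=\langle\phi e^{-ijx}\rangle$. In the next lemma the entry $-E\bar\phi$ of $Q$ may also be replaced by an independent function $\tilde\phi$. In that case $E\rho$ means $-\langle\phi\tilde\phi\rangle$, and (8) holds with complex $\mu_j$.

**Lemma 4.** *Uniformly on bounded subsets of $H^2(\mathbb T)$, for large $|j|$,*

$$\Delta''(\mu_j)=(-1)^{j+1}\pi^2+O(j^{-2}),\qquad \Delta'''(\mu_j)=(-1)^{j+1}\frac{12\pi^2E\rho}{j^3}+O(j^{-4}),\tag{28}$$

$$|r_j^2-1|\le C\big(|\hat\phi_j|^2+|\hat{\tilde\phi}_{-j}|^2+j^{-6}\big).\tag{29}$$

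*Proof.* Apply the periodic gauge transformation $\Xi=I+i\lambda^{-1}\sigma_3Q+\lambda^{-2}Q_x$. The new coefficient matrix is

$$\tilde U=\Xi^{-1}(U\Xi-\Xi_x)=i\Big(\frac\lambda2-\frac{\phi\tilde\phi}\lambda\Big)\sigma_3+\frac{QQ_x-Q_{xx}+Q^3}{\lambda^2}+O(\lambda^{-3}).$$

The remainder is holomorphic in $1/\lambda$, with values in $L^2(\mathbb T)$. Moreover, $\int\operatorname{tr}\tilde U\,dx=-\int(\log\det\Xi)_x\,dx=0$. Put

$$\theta(\lambda)=-i\int_0^{2\pi}\tilde U_{11}\,dx=\pi\lambda+\frac{2\pi E\rho}\lambda+O(\lambda^{-2}).$$

This expansion can be differentiated in $\lambda$.

In the strip $|\operatorname{Im}\lambda|\le1$, expand the monodromy in powers of the off-diagonal part of $\tilde U$, which is $O(\lambda^{-2})$. The diagonal entries contain only even powers, so they equal $e^{\pm i\theta}+O(\lambda^{-4})$. Thus

$$\Delta=\cos\theta+O(\lambda^{-4}).$$

By Cauchy's estimates, the derivatives of the error obey the same bound in a smaller strip.

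The equation $\Delta'(\mu_j)=0$ now gives $\sin\theta=O(j^{-4})$. Therefore, at $\mu_j$,

$$\Delta''=-(-1)^j\theta'^2+O(j^{-4}),\qquad \Delta'''=-3(-1)^j\theta'\theta''+O(j^{-4}).$$

This is (28).

The $(1,2)$ entry of the new monodromy is

$$e^{i\pi\lambda}\lambda^{-2}\int_0^{2\pi}e^{-i\lambda x}(-\phi_{xx}+\phi^2\tilde\phi)\,dx+O(\lambda^{-3}).$$

At $\lambda=j+O(1/j)$ it is $O(|\hat\phi_j|+|j|^{-3})$. The $(2,1)$ entry is bounded in the same way by $|\hat{\tilde\phi}_{-j}|+|j|^{-3}$. Finally,

$$\Delta^2-1=\tfrac14(M_{11}-M_{22})^2+M_{12}M_{21},$$

and in the new gauge $M_{11}-M_{22}=O(j^{-4})$ at $\mu_j$. This gives (29). ∎

### VIIb. A priori bounds

For admissible $\phi\in H^2$ put

$$\Sigma(\phi)=\sum_j(1+j^2)^2\,|r_j^2-1| .$$

**Lemma 5.** *(a) If $E=-1$, a bound on $\Sigma(\phi)$ implies a bound on $\|\phi\|_{H^2}$.*

*(b) For either sign there is $\epsilon_0>0$ such that every $\phi$ with $\|\phi\|_{H^2}\le\epsilon_0$ is admissible and satisfies $\|\phi\|^2_{H^2}\le C\Sigma(\phi)$.*

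*Proof.* (a) By (29) and dominated convergence, $\Sigma$ converges along the Fourier truncations of $\phi$. So we may assume that $\phi$ is smooth.

We use the standard theory of the quasimomentum $p$, defined by $\Delta=\cos\pi p$ [16]. On the real axis, $h=\operatorname{Im}p$ is supported on the spectral gaps $\gamma_j\ni\mu_j$, where $\cosh\pi h=|\Delta|$. With $h_j=\max_{\gamma_j}h$, one has $|\gamma_j|\le2h_j$, and the bands between the gaps have length at most 1. In addition,

$$p(\lambda)=\lambda+\frac1\pi\int\frac{h(z)\,dz}{z-\lambda}.$$

The coefficients of $p$ at infinity are the NLSE integrals [17]. The first and the fifth give

$$\frac1{2\pi}\int h\,d\lambda=\langle|\phi|^2\rangle,\tag{30a}$$

$$\frac1{2\pi}\int\lambda^4h\,d\lambda=\big\langle|\phi_{xx}|^2+6|\phi|^2|\phi_x|^2+((|\phi|^2)_x)^2+2|\phi|^6\big\rangle.\tag{30b}$$

Now $\pi^2h_j^2\le r_j^2-1$, so $\sum|\gamma_j|\le C\Sigma^{1/2}$. Sum the inequalities $\mu_{j+1}-\mu_j\le1+|\gamma_j|+|\gamma_{j+1}|$ towards $+\infty$ and towards $-\infty$, and use (8). This gives $|\mu_j-j|\le2\sum_m|\gamma_m|$. Hence

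$$\int(1+\lambda^4)h\,d\lambda\le C(1+\Sigma^2)\sum_j(1+j^2)^2h_j^2\le C(1+\Sigma^2)\Sigma ,$$

and (30) proves (a).

(b) For $(\phi,\tilde\phi)$ in a small complex ball of $H^2\times H^2$, Rouché's theorem gives exactly one zero $\mu_j$ near each integer, and no others. For $\tilde\phi=-E\bar\phi$ these zeros are real by symmetry.

By (29), the sequence $\big((1+j^2)^2(r_j^2-1)\big)_j$ is a bounded holomorphic function on this ball, with values in $\ell^1$. As $Q\to0$, both $\mu_j-j$ and $M_{11}-M_{22}$ at $\mu_j$ are of second order. To first order, $M_{12}=(-1)^j2\pi\hat\phi_j$ and $M_{21}=(-1)^j2\pi\hat{\tilde\phi}_{-j}$.

So the Taylor series of $r_j^2-1$ begins with $4\pi^2\hat\phi_j\hat{\tilde\phi}_{-j}$. Consequently

$$\Sigma(\phi)=4\pi^2\sum_j(1+j^2)^2|\hat\phi_j|^2+O(\|\phi\|^3_{H^2}),$$

which proves (b). ∎

### VIIc. The breaking theorem

Let $\mathcal X=H^s(\mathbb T^2)$ if $E=-1$. If $E=1$, let $\mathcal X$ be the set of $q_0\in H^s$ with $\|q_0\|_{H^4}<\epsilon_1$, where $\epsilon_1$ is a small absolute constant. Denote the maximal interval of existence by $(-T_-,T_+)$, and put $\operatorname{osc}r_j=\max_yr_j-\min_yr_j$.

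**Theorem 5.** *Let $q_0\in\mathcal X$ and $\|q_0\|_{H^4}\le L$.*

*(a) The slices of the solution are admissible and are bounded in $H^2(\mathbb T)$ by a constant $K(L)$. In particular, $q$ and $q_x$ remain bounded. At a finite endpoint of $(-T_-,T_+)$ one has $\|q(t)\|_{H^4}\to\infty$.*

*(b) Suppose that $\min_y|r_m^2-1|\ge\delta>0$ at $t=0$ for some $m$. Then there are $C$ and $N$, depending only on $m,\delta,L$, such that*

$$T_\pm\le\frac{C|j|^3}{\operatorname{osc}r_j}\qquad\text{for all }|j|\ge N .\tag{31}$$

*(c) Both $T_+$ and $T_-$ are finite on an open dense subset of $\mathcal X$. The same holds for (4), in the $C^\infty$ topology, among smooth spin fields that have a potential in $\mathcal X$.*

*Proof.* (a) Put

$$\Sigma^*=\sum_j(1+j^2)^2\max_y|r_j(y,0)^2-1| .$$

The Sobolev inequality in $y$ gives $\sum_j|j|^6\max_y|\hat q_{0,j}(y)|^2\le CL^2$. So, by (29), the part of $\Sigma^*$ with $|j|>n$ is at most $C(L)/n$ for large $n$. Hence $\Sigma^*\le C(L)$. Each single term tends to zero with $L$, so also $\Sigma^*\to0$ as $L\to0$.

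By (14), every later slice satisfies $\Sigma\le\Sigma^*$, as long as all slices remain admissible. For $E=-1$, Lemma 5(a) gives the bound.

For $E=1$, choose $\epsilon_1$ so small that the initial slices have $H^2$ norm below $\epsilon_0/2$, and that Lemma 5(b) improves the bound $\epsilon_0$ to $\epsilon_0/2$. By continuity, the slices never leave this ball.

In both cases the slices stay in a fixed compact subset of $\mathcal U$, namely a closed $H^2$ ball. Theorem 3 then gives the last assertion.

(b) By (14), $|r_m^2-1|\ge\delta$ for all $y$ and $t$. The function $r_m$ is continuous on the compact set just described, and $r_m^2=1$ at $\phi=0$. Hence $\rho(y,t)\ge c(m,\delta,L)>0$.

Write (13) for $\mu_j$ as $\dot\xi=-\beta\xi^2$. By (28), for $|j|\ge N$ the coefficient $\beta$ has a fixed sign, and $|\beta|\ge c|j|^{-3}$.

Since $r_j$ is periodic in $y$, the initial function $\xi$ takes both positive and negative values of modulus at least $c\operatorname{osc}r_j$. Along a characteristic, $(1/\xi)^{\cdot}=\beta$. For each direction of time, one of these two values makes $1/\xi$ reach zero within the time (31). But $\xi$ is finite as long as the solution exists. This proves (31).

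(c) We first show that, for any fixed $j$, a small perturbation achieves $r_j^2\ne1$ for all $y$. By Lemma 1(a) and compactness, there are smooth functions $\phi_1(x),\dots,\phi_n(x)$ with the following property. The map sending $(c,y,\lambda)$ to the monodromy of $q_0(\cdot,y)+\sum c_k\phi_k$ is a submersion for small $c\in\mathbb R^n$ and real $\lambda$ near $\mu_j(y)$.

The preimage of $\pm I$ is then a $C^1$ manifold of dimension $n+2-3=n-1$. Its projection to $c$-space has measure zero. For all other small $c$, Lemma 1(b) gives $r_j^2\ne1$ on every slice.

Apply this first with $j=m$. The hypothesis of (b) now holds on a neighbourhood of the perturbed datum, with the same $C$ and $N$ throughout.

Fix $j\ge N$ and apply it again, with a much smaller perturbation. By Lemma 1(b), $dr_j\ne0$. So a further small perturbation, supported in a short $y$-interval, makes $r_j$ nonconstant. This condition is open, and (31) applies. Thus the data with finite $T_\pm$ contain an open dense set.

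For spin fields, the substitution $\Phi=g\tilde\Phi$ turns (5) into

$$\tilde\Phi_x=\tfrac i2\zeta S\tilde\Phi,\qquad\zeta=\lambda-a_1 .$$

Vary the spin by $g\to e^Xg$, with $X$ off-diagonal in the real Lie algebra. In the frame $g$, the coefficient matrix changes to first order by $\frac i2\zeta[\sigma_3,X]$. For real $\zeta\ne0$ this is an arbitrary variation $\delta Q$.

So the same argument works for all indices except the one with $\mu_j=a_1$. We choose $m$ and $j$ different from that index. By Theorem 2(a), a smooth spin solution cannot outlive its potential. ∎

Some solutions are global. For example, $q=f(y+kt)e^{ikx}$ solves (3) for every integer $k$ and every smooth periodic $f$.

## VIII. CONCLUSION

On the torus, the L-equivalence of [3] extends to all smooth spin fields of zero charge, once the drift $w$ is included and $\partial_x^{-1}$ is taken with zero mean. The resulting equations form a first-order system in $(y,t)$ with infinitely many components. Its characteristic speeds are the critical points of the Floquet discriminant, and the critical values are Riemann invariants.

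This structure gives local well-posedness for real simple speeds and generic nonexistence for nonreal speeds. It also gives generic breaking with bounded amplitude, which is the kind of behaviour sought in [6], here in the periodic setting.

Two cases remain undecided, both for $E=1$. The first is local solvability when all critical points are real but some are multiple. The second is generic breaking for large admissible data.
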